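\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmw}{Theorem}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Zen}{Z}
\DeclareMathOperator{\Cent}{Cent}

\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title[Outer restricted derivations of square zero]{Outer restricted
derivations of square zero:\\ a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feldvoss, Siciliano, and Weigel showed that, apart from tori, algebras of
dimension one, and the three-dimensional Heisenberg algebra in characteristic
two, a finite-dimensional nilpotent restricted Lie algebra always admits a
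restricted derivation of square zero that is not inner. We give a short proof
of this theorem, valid over every field of positive characteristic, which uses
only linear algebra. If all such derivations are inner and the algebra is not
abelian, then the identity of a maximal abelian ideal is a commutator with an
operator of rank one. Its rank and its trace single out the Heisenberg algebra
in characteristic two.
\end{abstract}


\maketitle

\section{Introduction}

The subject of this note goes back to a theorem on finite groups.

\begin{thmw}{\rm (W.\ Gasch\"utz \cite{G2})}
If $G$ is a finite $p$-group with $|G|>p$, then $p$ divides the order of the
outer automorphism group of $G$.
\end{thmw}

Gasch\"utz used cohomology (see also \cite{G1}), and an elementary proof was
later found by U.\ H.\ M.\ Webb \cite{W}. For Lie algebras, E.\ Schenkman showed
that outer derivations exist in the non-zero finite-dimensional nilpotent case
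(see \cite[Theorem 4]{J}), and S.\ T\^og\^o \cite[Corollary 1]{T} showed that in
dimension at least two there is one of square zero. For restricted Lie algebras
with nilpotent $p$-mapping, J.\ Feldvoss \cite[Corollary 5.2]{F} obtained outer
derivations that are restricted. The restricted counterpart of T\^og\^o's
theorem reads as follows.

\begin{thmw}{\rm (J.\ Feldvoss, S.\ Siciliano, T.\ Weigel \cite[Theorem 1]{FSW})}
A nilpotent restricted Lie algebra of finite dimension at least two admits an
outer restricted derivation of square zero, provided that it is neither a torus
nor a three-dimensional Heisenberg algebra in characteristic two.
\end{thmw}

The only earlier proof known to us is the original one. It distinguishes three
cases according to the maximal $p$-ideals that contain the maximal torus. In the
main case it takes a maximal abelian $p$-ideal $A$ of the algebra $L$ and uses
the cohomological criterion \cite[Proposition 5.1]{F} to show that $A$ is free
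over the restricted enveloping algebra of $L/A$. It then alters the $p$-mapping,
splits the resulting extension by means of Hochschild's second restricted
cohomology \cite{H}, and uses the splitting to find an element that acts on $A$
with rank one. A count of dimensions in the free module ends the proof.
Freeness, splitting, and operators of rank one also occur in M.\ Y.\ K{\i}zmaz's
recent work on non-inner automorphisms of order $p$ of finite $p$-groups (see
\cite[Lemma 2.4 and Proposition 3.2]{K}).

Our proof (see Theorem \ref{main}) needs no cohomology, enveloping algebra,
splitting, or maximal torus, and it does not rely on any of the results just
mentioned. From \cite{FSW} we keep the maximal abelian ideal $A$ and the aim of
finding an element that acts on it with rank one. In place of freeness we use an
extension property for homomorphisms into $A$ (Proposition \ref{extend}). This
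is the injectivity counterpart of \cite[Proposition 3]{FSW}, whose model for
groups is \cite{G1}, and it is proved by the familiar device of extending a map
one dimension at a time. What is new is the way in which it is applied. A first
application, to $A$ itself, yields a module endomorphism whose composite with an
inner derivation has square zero and has rank one on $A$. A second application,
to $A\otimes A$, writes $\id_A$ as a commutator with that operator of rank one.
The argument is the same for all primes.

We now fix notation; for the basic definitions see \cite{SF}. All vector spaces
are finite-dimensional over a field $\F$ of characteristic $p>0$, and $L$ is a
restricted Lie algebra with center $\Zen(L)$. We write $\Cent_L(S)$ for the
centralizer of a subset $S$, $\langle y\rangle_p$ for the $p$-subalgebra
generated by $y$, and $\h_1(\F)$ for the Lie algebra with basis $x,a,z$, where
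$[x,a]=z$ is central. The algebra $L$ is a {\em torus\/} if it is abelian and
$y\in\langle y^{[p]}\rangle_p$ for all $y\in L$. A derivation $D$ of $L$ is
{\em restricted\/} if $D(y^{[p]})=(\ad y)^{p-1}(D(y))$ for all $y\in L$, and an
$L$-module is {\em restricted\/} if each $y^{[p]}$ acts on it as the $p$-th power
of $y$.

We call an $L$-module $M$ {\em nilpotent\/} if, for some $n$, all products of $n$
elements of $L$ annihilate $M$. This property passes to submodules and quotients.
If $M$ is nilpotent and $N$ is a proper submodule, then $L\cdot M\neq M$ and there
is some $m\in M\setminus N$ with $L\cdot m\subseteq N$. Every ideal of a nilpotent
$L$ is a nilpotent restricted module under the adjoint action. The tensor product
of two nilpotent restricted modules, with the action
$y\cdot(m\otimes m')=y\cdot m\otimes m'+m\otimes y\cdot m'$, is again nilpotent
and restricted, by the Leibniz rule and the binomial theorem.

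\section{Preliminaries}

\subsection{Restricted derivations and module homomorphisms}

In the non-abelian case all derivations that we need come from one standard
construction.

\begin{lem}\label{der}
Let $N$ be a submodule of a restricted $L$-module $M$, let $m\in M$ satisfy
$L\cdot m\subseteq N$, and let $\varphi:N\to L$ be a homomorphism of $L$-modules.
Then $D(y):=\varphi(y\cdot m)$ defines a restricted derivation of $L$.
\end{lem}

\begin{proof}
For $y,w\in L$ we have
\begin{align*}
D([y,w])&=\varphi\bigl(y\cdot(w\cdot m)-w\cdot(y\cdot m)\bigr)=[y,D(w)]+[D(y),w]\,,\\
D(y^{[p]})&=\varphi\bigl(y^{p-1}\cdot(y\cdot m)\bigr)=(\ad y)^{p-1}(D(y))\,.\qedhere
\end{align*}
\end{proof}

\subsection{Maximal abelian ideals}

By a maximal abelian ideal we mean one that is maximal among the abelian ideals
of the ordinary Lie algebra $L$. The following fact is well known.

\begin{lem}\label{cent}
If $A$ is a maximal abelian ideal of a nilpotent Lie algebra $L$, then
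$\Cent_L(A)=A$.
\end{lem}

\begin{proof}
Otherwise the ideal $\Cent_L(A)$ contains some $c\notin A$ with
$[L,c]\subseteq A$, and $A+\F c$ is a larger abelian ideal.
\end{proof}

\begin{prop}\label{extend}
Let $L$ be a nilpotent restricted Lie algebra whose restricted derivations of
square zero are all inner, and let $A$ be a maximal abelian ideal of $L$. Let
$M$ be a nilpotent restricted $L$-module with $A\cdot M=0$, and let $N$ be a
submodule. Then every $L$-module homomorphism $\varphi:N\to A$ extends to an
$L$-module homomorphism $M\to A$.
\end{prop}

\begin{proof}
If $N\neq M$, choose $m\in M\setminus N$ with $L\cdot m\subseteq N$. The
restricted derivation $D(y):=\varphi(y\cdot m)$ of Lemma \ref{der} satisfies
$D(L)\subseteq A\subseteq\Ker(D)$, so that $D^2=0$. Hence there is some $b\in L$
with $\varphi(y\cdot m)=[y,b]$ for all $y\in L$. As $D(A)=0$, Lemma \ref{cent}
gives $b\in A$. Therefore $m\mapsto b$ extends $\varphi$ to a homomorphism
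$N\oplus\F m\to A$. Repeat this until $M$ is reached.
\end{proof}

\subsection{Abelian restricted Lie algebras}

The abelian case is settled by the same derivation as in Case 1 of the proof of
\cite[Theorem 1]{FSW}.

\begin{lem}\label{abelian}
If $L$ is abelian, not a torus, and of dimension at least two, then $L$ has an
outer restricted derivation of square zero.
\end{lem}

\begin{proof}
Choose $y\notin\langle y^{[p]}\rangle_p$ and a vector space complement $C$ of
$\langle y\rangle_p$ in $L$. The $p$-mapping of $L$ is $p$-semilinear, so its
image $L^{[p]}$ spans a subspace of dimension at most
$\dim\langle y^{[p]}\rangle_p+\dim C<\dim L$. Thus $L^{[p]}$ lies in a hyperplane
$H$, and $H\neq0$. Any linear map $D:L\to H$ with kernel $H$ is a restricted
derivation with $D^2=0$. It is outer because $D\neq0$ and $L$ is abelian.
\end{proof}

\section{Main results}

We first recall why the exceptions are necessary. This is taken from
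\cite[Propositions 4 and 5]{FSW} and is not used in the proof of
Theorem \ref{main}.

\begin{prop}\label{exceptions}
Suppose that $L$ is a torus, or that $\dim L=1$, or that $p=2$ and
$L\cong\h_1(\F)$. Then $L$ has no nilpotent outer restricted derivation.
\end{prop}

\begin{proof}
Let $D$ be a nilpotent restricted derivation. A torus is spanned by $L^{[p]}$,
on which $D$ vanishes, and in dimension one $D=0$ by nilpotency. In the third
case $D$ preserves the line $Z:=\Zen(L)$ and hence annihilates it. For
$y\in L\setminus Z$ we have $(\ad y)^2=0$, so $y^{[2]}\in Z$ and
$[y,D(y)]=D(y^{[2]})=0$. Thus $D(y)\in\F y+Z$, and nilpotency forces
$D(y)\in Z$. So $D$ lies in $\Hom_\F(L/Z,Z)$, which contains $\ad(L)$ and has
the same dimension.
\end{proof}

We come to the new proof of \cite[Theorem 1]{FSW}.

\begin{thm}\label{main}
Let $\F$ be any field of characteristic $p>0$ and let $L$ be a nilpotent
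restricted Lie algebra over $\F$ with $1<\dim L<\infty$. If every restricted
derivation $D$ of $L$ with $D^2=0$ is inner, then either $L$ is a torus, or
$p=2$ and the underlying Lie algebra of $L$ is isomorphic to $\h_1(\F)$.
\end{thm}

\begin{proof}
By Lemma \ref{abelian} we may assume that $L$ is not abelian. Let $A$ be a
maximal abelian ideal, so that $\Cent_L(A)=A\neq L$. The modules $A$ and
$A\otimes A$ are nilpotent, restricted, and annihilated by $A$, so
Proposition \ref{extend} applies to both.
\medskip

{\bf Step 1:} \emph{There are $x\in L$ and $0\neq z\in\Zen(L)$ with
$[x,A]=\F z$.}

\noindent Choose $u\in L\setminus A$ with $[L,u]\subseteq A$ and put $B:=[A,u]$.
Then $B\neq0$ because $u\notin\Cent_L(A)$, and $B$ is a submodule of $A$ by the
Jacobi identity, because $[A,[L,u]]=0$. If $\dim B=1$, then $B$ is central and we
take $x:=u$.

Let $\dim B\ge2$. Choose a hyperplane $K$ of $B$ that contains $[L,B]$. Being a
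non-zero submodule, $K$ contains a central element $z\neq0$. A linear map of $B$
onto $\F z$ with kernel $K$ is a homomorphism of $L$-modules, and by
Proposition \ref{extend} it extends to an $L$-module endomorphism $\varphi$ of
$A$. We have
$$\varphi(B)=\F z\qquad\text{and}\qquad\varphi(z)=0\,.$$
By Lemma \ref{der}, applied to $A\subseteq L$ and $m:=u$, the map
$D(y):=\varphi([y,u])$ is a restricted derivation of $L$. Since $\varphi$
commutes with the action of $u$ on $A$,
$$D^2(y)=\varphi^2\bigl([[y,u],u]\bigr)\in\varphi^2(B)=0
\qquad\text{for all }y\in L\,.$$
Hence $D=\ad x$ for some $x\in L$, and $[x,A]=D(A)=\varphi(B)=\F z$.
\medskip

{\bf Step 2:} \emph{We have $p=2$ and $L\cong\h_1(\F)$.}

\noindent Choose $a\in A$ with $[x,a]=z$. As $z$ is central, $z\otimes A$ is a
submodule of $A\otimes A$ and $z\otimes b\mapsto b$ is a homomorphism from it to
$A$. By Proposition \ref{extend} it extends to a homomorphism
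$\mu:A\otimes A\to A$. Define linear operators $s$ and $t$ on $A$ by
$s(b):=\mu(a\otimes b)$ and $t(b):=[x,b]$. Then
$$ts(b)=\mu(z\otimes b+a\otimes[x,b])=b+st(b)\,,\qquad\text{that is,}\qquad
\id_A=ts-st\,.$$
Since $t$ has rank one, comparing ranks gives $\dim A\le2$. Comparing traces
shows that $p$ divides $\dim A$. As $A\neq0$, it follows that $\dim A=p=2$.

Now $A=\F a\oplus\F z$, and $[L,A]=\F z$ because $[L,A]\neq A$. Given $y\in L$,
write $[y,a]=\lambda z$. Then $y-\lambda x\in\Cent_L(A)=A$. Thus $x,a,z$ is a
basis of $L$, and $L\cong\h_1(\F)$.
\end{proof}

Together with Proposition \ref{exceptions} this recovers
\cite[Corollary 1]{FSW}.

\begin{cor}
For a non-zero nilpotent restricted Lie algebra $L$, each of the following
conditions implies the other two:
\begin{enumerate}
\item[(i)] All restricted derivations of $L$ of square zero are inner.
\item[(ii)] All nilpotent restricted derivations of $L$ are inner.
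\item[(iii)] $L$ is a torus, or $\dim L=1$, or $p=2$ and $L\cong\h_1(\F)$.
\end{enumerate}
\end{cor}

The second main result of that paper, \cite[Theorem 2]{FSW}, follows as well.

\begin{thm}
A nilpotent restricted Lie algebra whose restricted derivations are all inner is
a torus.
\end{thm}

\begin{proof}
In view of Theorem \ref{main} there are two cases to exclude, and we use the
derivations given for them in \cite{FSW}. If $\dim L=1$ and $L$ is not a torus,
then $L^{[p]}=0$ and $\id_L$ is an outer restricted derivation. If $p=2$ and
$L\cong\h_1(\F)$, let $D$ be the linear map that fixes $x$ and $a$ and
annihilates $z$. For $y,w\in L$ we have $[D(y),w]+[y,D(w)]=2[y,w]=0=D([y,w])$ and
$[y,D(y)]=0=D(y^{[2]})$. So $D$ is a restricted derivation, and it is outer
because it is not nilpotent.
\end{proof}

\noindent{\bf Remark.}
In Proposition \ref{extend} and in Step 1 the hypothesis of Theorem \ref{main} is
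applied only to derivations that map $L$ into $A$ and vanish on $\Zen(L)$. So the
proof gives slightly more. Let $L$ be nilpotent and non-abelian, and assume that
$L\not\cong\h_1(\F)$ if $p=2$. Then for every maximal abelian ideal $A$ there is
an outer restricted derivation $D$ with
$$D^2=0\,,\qquad D(L)\subseteq A\,,\qquad D(\Zen(L))=0\,.$$
The last condition parallels P.\ Schmid's refinement \cite{S} of Gasch\"utz'
theorem, in which the outer automorphism of a non-abelian $p$-group fixes the
center elementwise.

\end{document}
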